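\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Minimal $L^2$ integrals: degeneration at a single point]
{Concavity of minimal $L^2$ integrals on open Riemann surfaces: degeneration at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32D15, 30F30, 31A15, 32U05, 32W05}
\keywords{minimal $L^2$ integral, strong concavity, Green potential, Suita conjecture}

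\begin{abstract}
For finitely many points on an open Riemann surface, Guan and Yuan characterized when the concave function formed by the minimal $L^2$ integrals is linear on its whole interval. We characterize when its left second derivative vanishes at one given interior point, with no extra assumption on the singularities of the weights or on the number of points. For sublevel sets of sums of Green functions this yields a dichotomy: the function is linear up to an explicit threshold and locally strongly concave beyond it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplier ideal sheaf $\mathcal I(\varphi)$ of a plurisubharmonic function $\varphi$ consists of the holomorphic germs that are square integrable against $e^{-\varphi}$. Demailly's strong openness conjecture for these sheaves was settled by Guan-Zhou \cite{GZ1}. To make that result effective with a sharp constant, Guan \cite{G} studied minimal $L^2$ integrals on sublevel sets and found that they are concave in a suitable parameter. The degenerate cases of this concavity govern equality in the optimal $L^2$ extension theorem, and in particular in Suita's conjecture \cite{S,GZ2}.

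\subsection{Concavity and linearity of minimal $L^2$ integrals}
\

The following data are fixed throughout. Let $\Omega$ be an open Riemann surface. Let $\psi<0$ and $\Phi:=\varphi+\psi$ be subharmonic on $\Omega$, normalized by $\sup\psi=0$. Let $c>0$ be a function on $(0,+\infty)$ such that $k(t):=c(t)e^{-t}$ is decreasing and integrable, and put $h(t):=\int_t^{+\infty}k$. As in \cite{GY3}, the weight
$$e^{-\varphi}c(-\psi)=e^{-\Phi}k(-\psi)$$
has a positive lower bound on each compact subset of $\Omega\setminus E$, where $E\subset\{\psi=-\infty\}$ is closed and discrete.

Let $Z_0$ be any subset of $\{\psi=-\infty\}$, let $f$ be a holomorphic $(1,0)$ form near $Z_0$, and let $\cF_z\supset\mathcal I(\Phi)_z$ be an ideal of $\cO_z$ for $z\in Z_0$. Set $\cF_z:=\cO_z$ for $z\notin Z_0$. A germ of a form is said to lie in $\cF_z$ if its coefficient does. An \emph{extension} on $\{\psi<-t\}$ is a holomorphic $(1,0)$ form $F$ on this set with $(F-f)_z\in\cF_z$ for all $z\in Z_0$. With $|F|^2:=iF\wedge\bar F$, the \textbf{minimal $L^2$ integral} is
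$$G(t):=\inf\bigg\{\int_{\{\psi<-t\}}|F|^2e^{-\varphi}c(-\psi):F\text{ is an extension on }\{\psi<-t\}\bigg\}.$$
We assume $0<G(0)<+\infty$ and write $\cG(r):=G(h^{-1}(r))$.

\begin{Theorem}[\cite{GY1,GMY2}]\label{t:concave}
The function $\cG$ is concave on $(0,h(0))$. For each $t\ge0$ the infimum $G(t)$ is attained by a unique extension.
\end{Theorem}

Guan-Mi \cite{GM} and Guan-Yuan \cite{GY1} determined when $\cG$ is linear if $Z_0$ is one point. The main theorem of \cite{GY3} treats finite sets. We quote it in the equivalent form given by \cite[Remark 4.10]{GY3}. Here $G_D<0$ is the Green function of a surface $D$.

\begin{Theorem}[{\cite[Theorem 1.8]{GY3}}]\label{t:GY}
Let $Z_0=\{z_1,\dots,z_m\}$. Suppose that $\psi$ has Lelong number $2p_j>0$ at $z_j$ and that $(\psi-2p_jG_\Omega(\cdot,z_j))(z_j)>-\infty$. Then $\cG$ is linear on $(0,h(0))$ if and only if $\psi=2\sum_jp_jG_\Omega(\cdot,z_j)$ and there are $g\in\cO(\Omega)$ and $c_0\ne0$ with
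$$\varphi+\psi=2\log|g|,\qquad \cF_{z_j}=(g)_{z_j},\qquad \lim_{z\to z_j}\frac{f}{g\,\partial\psi}=c_0\quad(1\le j\le m).$$
\end{Theorem}

For infinite $Z_0$, necessary conditions are given in \cite[Proposition 4.8]{GY3}. Guan-Mi-Yuan \cite{GMYb} extended Theorem \ref{t:GY} to modules at boundary points and allowed an alternative hypothesis at the poles. Bao-Guan-Yuan \cite{BGY} found necessary conditions for linearity on a subinterval, and characterized piecewise linearity for $\psi=G_\Omega(\cdot,z_0)+\max\{G_\Omega(\cdot,z_0),a\}$. For related rigidity results see Xu-Zhou \cite{XZ} and Xu \cite{X}.

These works start from linearity on an interval, which makes a single form minimal on many sublevel sets at once. No such form is available in the following problem.

\begin{Problem}\label{prob}
Characterize the degeneration of the concavity of $\cG$ at a single point.
\end{Problem}

\subsection{A characterization of degeneration at a single point}
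\

Let $0<r_0<h(0)$. We write $\cG''_-(r_0)=0$ if
$$\cG(r_0-\delta)=\cG(r_0)-\cG'_-(r_0)\delta+o(\delta^2)\qquad(\delta\to0^+).$$
The function $\cG$ is \emph{strongly concave} on an interval if $\cG(r)+\epsilon r^2$ is concave there for some $\epsilon>0$. We call $r_0$ a \emph{flat point} if $\cG$ is not strongly concave on any neighborhood of $r_0$. Clearly $\cG''_-(r_0)=0$ implies that $r_0$ is flat.

A connected component of $\{\psi<-t\}$ is \emph{essential} if it contains some $z\in Z_0$ with $f_z\notin\cF_z$. These are the components on which the minimal extension is not identically zero.

Our main result answers Problem \ref{prob} for all data as above.

\begin{Theorem}\label{t:main}
Let $t_0>0$ and $r_0=h(t_0)$, and let $F$ be the minimal extension on $\{\psi<-t_0\}$. Then $\cG''_-(r_0)=0$ if and only if the following statements hold, where $D$ runs over the essential components of $\{\psi<-t_0\}$.

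$(1)$ $\psi+t_0=2\int_DG_D(\cdot,\zeta)\,d\mu_D(\zeta)$ on $D$ for a finite positive measure $\mu_D$.

$(2)$ $\varphi+\psi=2\log|g_D|$ on $D$ with $g_D\in\cO(D)$. Moreover $\cF_z=(g_D)_z$ at each $z\in D$ near which $|w|^{-2}k(-\psi)$ is integrable, $w$ being a coordinate centered at $z$.

$(3)$ $\int_Dk(-\psi)\,\beta\wedge\db\psi=0$ for every holomorphic $(1,0)$ form $\beta$ on $D$ with $\int_D|\beta|^2k(-\psi)<+\infty$.

$(4)$ There are constants $c_D\ne0$ such that, with $D_\epsilon:=D\cap\{\psi\ge-t_0-\epsilon\}$,
$$\sum_D\bigg(\int_{D_\epsilon}\Big|\frac F{g_D}-c_D\,\partial\psi\Big|^2+\epsilon|c_D|^2\mu_D(D_\epsilon)\bigg)=o(\epsilon^2)\qquad(\epsilon\to0^+).$$

Furthermore, $(1)$, $(2)$ and $(3)$ hold as soon as $r_0$ is a flat point.
\end{Theorem}

Thus degeneration at one level already forces $e^{(\varphi+\psi)/2}$ to be the modulus of a single-valued holomorphic function on all of each essential component. Statement $(3)$ follows from $(1)$ when $\mu_D$ has compact support (Lemma \ref{l:period}), but not in general (Example \ref{e:period}).

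\begin{Remark}\label{r:interval}
Let $t_0<T\le+\infty$. Then $\cG$ is linear (that is, affine) on $(h(T),r_0]$ if and only if $(1)$--$(3)$ hold and, for suitable $c_D\neq0$, the sum in $(4)$ is zero for all $\epsilon<T-t_0$. Taking $T=+\infty$ and letting $t_0\to0$ recovers Theorem \ref{t:GY}, without its two hypotheses on $\psi$ at the points $z_j$.
\end{Remark}

\subsection{Strong concavity and an infinitesimal Suita equality}
\

Where $\psi$ is harmonic, one flat point propagates.

\begin{Theorem}\label{t:harm}
Let $0<t_0<T\le+\infty$. Suppose that $\psi$ is harmonic on an open set $\Sigma\supset\{-T<\psi<-t_0\}$, each component of which meets $\{\psi>-t_0\}$. Then $h(t_0)$ is a flat point if and only if $\cG$ is linear on $(h(T),h(t_0)]$.

In particular, if $\psi$ is harmonic outside a closed discrete set, there is $r_*\in[0,h(0)]$ such that $\cG$ is linear on $(0,r_*)$ and strongly concave on each compact subinterval of $(r_*,h(0))$.
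\end{Theorem}

For the functions $\psi$ that occur in Theorem \ref{t:GY}, the threshold $r_*$ can be read off from the data.

\begin{Corollary}\label{c:green}
Let $Z_0=\{z_1,\dots,z_m\}$ and $\psi=2\sum_jp_jG_\Omega(\cdot,z_j)$ with $p_j>0$. For $t_0>0$ and $r_0=h(t_0)$ the following are equivalent:

$(a)$ $r_0$ is a flat point;

$(b)$ $\cG''_-(r_0)=0$;

$(c)$ $\cG$ is linear on $(0,r_0]$;

$(d)$ for each essential component $D$ of $\{\psi<-t_0\}$ there are $g_D\in\cO(D)$ and $c_D\ne0$ such that $\varphi+\psi=2\log|g_D|$ on $D$ and, for all $z_j\in D$,
$$\cF_{z_j}=(g_D)_{z_j},\qquad\lim_{z\to z_j}\frac f{g_D\,\partial\psi}=c_D.$$
\end{Corollary}

\begin{Corollary}\label{c:suita}
Let $z_0\in\Omega$, and let $B(r)$ be the Bergman kernel at $z_0$ of $\{2G_\Omega(\cdot,z_0)<\log r\}$ in a fixed coordinate. Then $1/B$ is strongly concave near $r_0\in(0,1)$ if and only if $\{2G_\Omega(\cdot,z_0)<\log r_0\}$ is not conformally equivalent to a disc less a relatively closed polar set.
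\end{Corollary}

For smooth level sets, the unweighted case is close to earlier work based on variation formulas. Dong \cite{D} proved the equality part of Suita's conjecture by the formula of Maitani-Yamaguchi. Deng-Huang-Liu \cite{DHL} study the second variation of the Bergman kernel at regular Green levels of planar domains.

In our setting $\psi$ may be discontinuous and its level sets need not be compact, so we use no variation formula. Instead we keep a remainder in the $L^2$ estimate behind Theorem \ref{t:concave} (Section \ref{s:ext}). At a flat point this remainder tends to zero and produces the functions $g_D$ (Section \ref{s:conc}). An exact formula for the deviation of $\cG$ from a line then gives Theorem \ref{t:main} (Section \ref{s:main}). The examples in Section \ref{s:app} show that the condition $t_0>0$ and the harmonicity in Theorem \ref{t:harm} are needed. They also show that, for general $\psi$, statement $(4)$ cannot be replaced by the limit condition in $(d)$. We do not treat higher dimensions.

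\section{Some potential theory on open Riemann surfaces}

From now on we use the variable $s=-t$, and write
$$\Omega_s:=\{\psi<s\},\qquad\kappa(s):=k(-s),\qquad\rho(s):=h(-s)=\int_{-\infty}^s\kappa .$$
Thus $\kappa$ is positive and increasing. For a $(0,1)$ form put $|\alpha|^2:=|\bar\alpha|^2$. For $(1,0)$ forms and $A\subset\Omega$ put
$$\langle H,H'\rangle_A:=i\int_AH\wedge\bar H'\,e^{-\Phi}\kappa(\psi),\qquad\|H\|_A^2:=\langle H,H\rangle_A.$$
We omit $A$ if $A=\Omega$. Forms on $\Omega_s$ are extended by zero. If $H$ is holomorphic on $\Omega_s$, its $L^2$ norm on a compact subset of $\Omega$ is at most $C\|H\|$, locally uniformly in $s$. This follows from the lower bound on the weight, and near $E$ from the maximum principle.

Let $W_c$ be the space of bounded $W^{1,2}$ functions with compact support in $\Omega$. A \emph{profile} is a Lipschitz function $X$ on $\mathbb R$ that is constant near $-\infty$. Subharmonic functions lie in $W^{1,1}_{loc}$, and locally bounded ones lie in $W^{1,2}_{loc}$. Hence $X(\psi)\in W^{1,2}_{loc}$ and $dX(\psi)=X'(\psi)d\psi$, where $d\psi=0$ a.e.\ on each level set. The subharmonicity of $\max(\psi,-M)$, with $M$ large, gives
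\begin{equation}\label{e:sub}
\re\, i\int_\Omega\partial\big(\xi X(\psi)\big)\wedge\db\psi\le0
\end{equation}
for $0\le\xi\in W_c$ and every profile $X\ge0$ vanishing near $-\infty$.

Let $\tau_{s,s'}$ be the profile that is $0$ on $(-\infty,s]$, $1$ on $[s',+\infty)$ and affine in between. Taking $X=\tau_{s,s'}$ and a smooth cutoff $\xi$ in \eqref{e:sub}, we get for each compact $K\subset\Omega$
\begin{equation}\label{e:flux}
\int_{K\cap\{s\le\psi<s'\}}|\partial\psi|^2\le C_K(s'-s).
\end{equation}

\begin{Lemma}\label{l:stokes}
Let $\xi\in W_c$, and let $X$ be a profile vanishing on $[s,+\infty)$. Then $\xi X(\psi)$ is a weak $W^{1,2}$ limit of functions in $W_c$ supported in $\Omega_s\cap\operatorname{supp}\xi$. Consequently
$$\int_{\Omega_s}H\wedge\db\big(\xi X(\psi)\big)=0$$
for every holomorphic $(1,0)$ form $H$ on $\Omega_s$ with $\|H\|<+\infty$.
\end{Lemma}

\begin{proof}
Let $X$ be constant on $(-\infty,-M]$. Choose smooth subharmonic functions $\psi_j$ decreasing to $\max(\psi,-M)$ (see \cite{FN}). They are locally uniformly bounded, hence bounded in $W^{1,2}_{loc}$. The functions $\xi X(\psi_j+1/j)$ are bounded in $W^{1,2}$, converge pointwise to $\xi X(\psi)$, and are supported in $\{\psi_j\le s-1/j\}\subset\Omega_s$. Stokes' formula holds for them, and it passes to the limit since $H\in L^2_{loc}(\Omega)$.
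\end{proof}

To a function $m\in C_c^\infty(\Omega)$ we attach
$$\gamma:=\bar me^{\Phi},\qquad U:=|m|e^{\Phi/2},\qquad \mathcal E(m):=|\db m|^2e^\Phi+|\db\gamma|^2e^{-\Phi}.$$
Both $\gamma$ and $U$ belong to $W_c$. Differentiating $U^2=m\gamma$ shows that
\begin{equation}\label{e:kato}
|\partial U|^2\le\tfrac12\mathcal E(m).
\end{equation}

\begin{Lemma}\label{l:compact}
Let $D\subset\Omega$ be a domain, and suppose that $\int_K\mathcal E(m_n)\to0$ for each compact $K\subset D$. Suppose also that $\int_BU_n^2|\partial\psi|^2$ is bounded for some $B\subset D$ on which $\partial\psi$ is not a.e.\ zero. Then there are a constant $C_D\ge0$ and $\gamma\in\cO(D)$ with $|\gamma|=C_De^{\Phi/2}$ such that, along a subsequence, $U_n\to C_D$ and $\gamma_n\to\gamma$ a.e.\ and in $L^2_{loc}(D)$.
\end{Lemma}

\begin{proof}
By \eqref{e:kato} and the Poincar\'e inequality there are constants $a_n$ such that $U_n-a_n\to0$ in $L^2_{loc}(D)$, and a.e.\ along a subsequence. By Fatou's lemma on $B$, a further subsequence of $a_n$ has a finite limit $C_D$. Since $\Phi$ is locally bounded above, $\gamma_n$ is bounded and $\db\gamma_n\to0$ in $L^2_{loc}(D)$. The interior estimate for $\db$ and Rellich's theorem give a subsequence converging to a holomorphic function $\gamma$. The equality $|\gamma|=C_De^{\Phi/2}$ holds a.e., and then everywhere because both sides are subharmonic.
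\end{proof}

In the rest of this section, $b<0$ and $D$ is an essential component of $\Omega_b$. The function $p:=b-\psi$ is positive, superharmonic and nonconstant on $D$, so $D$ has a Green function. Let $W_0(D)\subset W^{1,2}_{loc}(D)$ be the completion of $C_c^\infty(D)$ in the Dirichlet norm. For superharmonic $q$ write $\nu_q:=-i\partial\db q$ and $q_M:=\min(q,M)$, and put $\nu:=i\partial\db\psi$.

We use the following classical facts (see \cite{CC}).
\begin{itemize}
\item A nonnegative superharmonic function below a Green potential is a Green potential.
\item Green potentials satisfy $\int q\,d\nu_{q'}=\int q'\,d\nu_q$ and $\int|\partial q|^2=\int q\,d\nu_q$, infinite values being allowed.
\item The superharmonic elements of $W_0(D)$ are the Green potentials with $\int q\,d\nu_q<+\infty$. For these, $i\int\partial q\wedge\db q'=\int q'\,d\nu_q$.
\end{itemize}
If $q$ is a Green potential, then $\nu_{q_M}$ vanishes on the open set $\{q>M\}$. Therefore
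\begin{equation}\label{e:energy}
\int_D|\partial q_M|^2=\int_Dq\,d\nu_{q_M}=\int_Dq_M\,d\nu_q=\int_0^M\nu_q(\{q>x\})\,dx.
\end{equation}

We say that $D$ has \emph{finite flux} if there is a constant $C$ such that $p_M\in W_0(D)$ and $\int_D|\partial p_M|^2\le CM$ for all $M>0$. By \eqref{e:energy}, statement $(1)$ of Theorem \ref{t:main} with $t_0=-b$ implies finite flux. Since $\kappa$ is increasing, finite flux implies $\int_D|\partial\psi|^2\kappa(\psi)\le C\rho(b)$.

Let $\mathcal M(D)$ be the space of meromorphic $(1,0)$ forms $\beta$ on $D$ with $\int_D|\beta|^2\kappa(\psi)<+\infty$. If $\psi(z)>-\infty$, then $\psi>\psi(z)-1$ on at least half of every small circle around $z$, so $|w|^{-2}\kappa(\psi)$ is not integrable near $z$. Hence all poles of such forms lie in $\{\psi=-\infty\}$. The next lemma extends the orthogonality relation of \cite[Lemma 2.10]{GY3} and supplies a converse.

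\begin{Lemma}\label{l:period}
Let $D$ have finite flux.

$(i)$ For $\beta\in\mathcal M(D)$ there is a number $\Pi_D(\beta)$ such that
$$i\int_{D\cap\{s<\psi<s'\}}\beta\wedge\db\psi=(s'-s)\,\Pi_D(\beta)\qquad(s<s'<b).$$
In particular $i\int_D\kappa(\psi)\,\beta\wedge\db\psi=\rho(b)\Pi_D(\beta)$.

$(ii)$ If $\beta\in\mathcal M(D)$ is square integrable on $(D\cap\Omega_{s'})\setminus K$ for some $s'<b$ and some compact $K\subset D$, then $\Pi_D(\beta)=2\pi\sum\operatorname{Res}\beta$. This applies to every $\beta\in\mathcal M(D)$ if $p$ is the Green potential of a compactly supported measure.

$(iii)$ If $\Pi_D(\beta)=0$ for all holomorphic $\beta\in\mathcal M(D)$, then $p$ is the Green potential of a finite measure.
\end{Lemma}

\begin{proof}
Fix $s'<b$ and let $M=b-s'$. Approximate $p_M/M$ in $W_0(D)$ and truncate. This gives Lipschitz functions $0\le\lambda_j\le1$ with compact support in $D$ such that, on $D\cap\Omega_{s'}$, $\lambda_j\to1$ a.e.\ and $d\lambda_j\to0$ in $L^2$.

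Let $X$ be a profile with compact support in $(-\infty,s']$. Then $\lambda_jX(\psi)$ vanishes near the poles, so $\int_D\beta\wedge\db(\lambda_jX(\psi))=0$. Since $\beta$ and $\db\psi$ are square integrable where $\psi\in\operatorname{supp}X$, we get $\int_DX'(\psi)\beta\wedge\db\psi=0$ in the limit. Taking differences of two functions $\tau$ for $X$ proves $(i)$.

For $(ii)$, replace $\lambda_j$ by $\xi+(1-\xi)\lambda_j$, where $\xi$ is a cutoff equal to $1$ near $K$, and take $X=1-\tau_{s,s'}$. The residue theorem gives $i\int_D\beta\wedge\db(\lambda_jX(\psi))=-2\pi\sum\operatorname{Res}\beta$, and the left side tends to $-\Pi_D(\beta)$. The potential of a compactly supported measure is bounded outside a compact set $K$, so in that case $D\cap\Omega_{s'}\subset K$ for $s'\ll0$.

For $(iii)$, let $u\ge0$ be the greatest harmonic minorant of $p$. As $u_M\le p_M$, the function $u_M$ is a Green potential, and
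$$\int|\partial u_M|^2\le\int p_M\,d\nu_{u_M}=\int u_M\,d\nu_{p_M}\le\int|\partial p_M|^2\le CM.$$
Since $\kappa(\psi)\le\kappa(b-u)$, it follows that $\partial u\in\mathcal M(D)$. So $\Pi_D(\partial u)=0$, which gives
$$0=i\int_D\partial u_2\wedge\db(p_2-p_1)=\int_D(p_2-p_1)\,d\nu_{u_2}=\nu_{u_2}(D).$$
The last equality holds because $\nu_{u_2}$ is carried by $\{u=2\}\subset\{p\ge2\}$. Hence $u_2=0$, and $p$ is a Green potential. Letting $M\to0$ in \eqref{e:energy} gives $\nu(D)\le C$.
\end{proof}

\section{An $L^2$ extension estimate with remainder}\label{s:ext}

A \emph{triple} is $\sigma=(s_1,s_2,s_3)$ with $s_1<s_2<s_3\le0$ such that the numbers
$$\delta:=\rho(s_2)-\rho(s_1),\qquad\ell:=\rho(s_3)-\rho(s_2)$$
satisfy $\ell\ge8\delta$. Put $A:=\{s_1\le\psi<s_2\}$, and for $s<s_3$ define
\begin{align*}
\theta(s)&:=\min\{1,(\rho(s)-\rho(s_1))^+/\delta\},& Y(s)&:=\rho(s_3)-\rho(\max(s,s_2)),\\
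\eta(s)&:=\int_s^{s_3}Y\theta,&\tilde\kappa(s)&:=\kappa(\max(s,s_1)).
\end{align*}
In integrals over $\Omega$ these functions and their derivatives are evaluated at $\psi$. For $m\in C_c^\infty(\Omega_{s_3})$ and a $(1,0)$ form $F$ let
$$R_\sigma(F,m):=\frac\ell\delta\,\|F-\gamma\,\partial\psi\|_A^2+\int\eta\,\mathcal E(m).$$

Without the term $R_\sigma$, the next proposition is a variant of the estimate of Guan-Zhou \cite{GZ2} (see \cite[Lemma 3.1]{GY3}). Its proof starts from the twisted Bochner-Kodaira identity of Ohsawa-Takegoshi \cite{OT} and Berndtsson \cite{B}.

\begin{Proposition}\label{p:ext}
Let $F$ be a holomorphic $(1,0)$ form on $\Omega_{s_2}$ with $\|F\|<+\infty$. Then there is a holomorphic $(1,0)$ form $\tilde F$ on $\Omega_{s_3}$ such that
$$\int_{\Omega_{s_3}}|\tilde F-F|^2e^{-\Phi}\tilde\kappa+\frac13\inf_mR_\sigma(F,m)\le\frac\ell\delta\|F\|_A^2.$$
In particular $(\tilde F-F)_z\in\mathcal I(\Phi)_z$ for all $z\in\Omega_{s_2}$.
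\end{Proposition}

\begin{proof}
Let $m\in C_c^\infty(\Omega_{s_3})$. On its support $\psi$ stays below some number less than $s_3$, so $Y$, $\eta$ and $\eta'=-Y\theta$ may be treated as profiles. Put
$$Q:=\eta|\db m|^2+2\eta'\re(i\bar m\,\partial\psi\wedge\db m)+\eta''|m|^2|\partial\psi|^2.$$
If $\Phi$ is smooth, integration by parts gives
\begin{align*}
&\int v|\db\gamma|^2e^{-\Phi}+\int v|m|^2e^\Phi\, i\partial\db\Phi\\
&\qquad=\int\big(v|\db m|^2+2\re(i\bar m\,\partial v\wedge\db m)\big)e^\Phi-\re\, i\int\partial(|m|^2e^\Phi)\wedge\db v
\end{align*}
for smooth real $v$, and hence for real $v\in W^{1,2}_{loc}$. Take $v=\eta(\psi)$. By \eqref{e:sub} with $X=-\eta'$ and $\xi=|m|^2e^\Phi$, the last term, with its sign, is at most $\int\eta''|m|^2|\partial\psi|^2e^\Phi$. Therefore
\begin{equation}\label{e:BK}
\int\eta|\db\gamma|^2e^{-\Phi}=\int\eta|\partial m+m\,\partial\Phi|^2e^\Phi\le\int Qe^\Phi.
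\end{equation}
For general $\Phi$, take smooth subharmonic $\Phi_j\downarrow\Phi$. Then $\partial\Phi_j\to\partial\Phi$ in $L^1_{loc}$, hence a.e.\ along a subsequence. So \eqref{e:BK} persists, by Fatou's lemma on the left and dominated convergence on the right.

Put $\mathcal Tm:=\db(Y(\psi)m)$ and $\|\alpha\|_*^2:=\int|\alpha|^2e^\Phi/\tilde\kappa$. We have $\eta''=-Y'=\kappa$ on $(s_2,s_3)$, and $\eta''=-\ell\theta'=-\ell\kappa/\delta$ on $(s_1,s_2)$. Expanding the squares gives, almost everywhere,
\begin{equation}\label{e:point}
|\mathcal Tm|^2=\tilde\kappa Q+\mathbf 1_A\,\ell\delta\,|\db(\theta m)|^2+\big(Y^2-\tilde\kappa\eta-\mathbf 1_A\,\ell\delta\,\theta^2\big)|\db m|^2.
\end{equation}
Let $\Lambda(m):=\ell\, i\int_AF\wedge\db(\theta m)$. Using $|x+y|^2\ge\frac12|x|^2-|y|^2$, we obtain
\begin{equation}\label{e:square}
\begin{split}
&\frac\ell\delta\|F\|_A^2-2\re\Lambda(m)+\ell\delta\int_A|\db(\theta m)|^2\frac{e^\Phi}\kappa
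=\frac\ell\delta\Big\|F-\gamma\,\partial\psi-\frac{\delta\theta}\kappa e^\Phi\partial\bar m\Big\|_A^2\\
&\qquad\ge\frac\ell{2\delta}\|F-\gamma\,\partial\psi\|_A^2-\ell\delta\int_A|\db m|^2\frac{e^\Phi}\kappa.
\end{split}
\end{equation}
Since $\kappa$ is increasing and $\ell\ge8\delta$,
$$\tilde\kappa(s)\eta(s)\le\int_s^{s_3}Y\theta\kappa\le\tfrac12Y(s)^2+\tfrac12\ell\delta\,\mathbf 1_{\{s<s_2\}}\le\tfrac9{16}Y(s)^2.$$
Hence $Y^2-\tilde\kappa\eta-2\ell\delta\mathbf 1_A\ge\frac3{16}Y^2\ge\frac13\tilde\kappa\eta$. Combining this with \eqref{e:BK}, \eqref{e:point} and \eqref{e:square}, we arrive at
\begin{equation}\label{e:apriori}
2\re\Lambda(m)-\|\mathcal Tm\|_*^2+\frac13R_\sigma(F,m)\le\frac\ell\delta\|F\|_A^2.
\end{equation}

So $\mathcal Tm\mapsto\Lambda(m)$ is a well-defined bounded functional. By the Riesz theorem there is a $(1,0)$ form $u$ on $\Omega_{s_3}$ with $i\int u\wedge\mathcal Tm=-\Lambda(m)$ for all $m$ and
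$$\int|u|^2e^{-\Phi}\tilde\kappa=\sup_m\big(2\re\Lambda(m)-\|\mathcal Tm\|_*^2\big).$$
The form $\tilde F:=F+u$ is locally square integrable, and it satisfies the required estimate by \eqref{e:apriori}. Lemma \ref{l:stokes} shows that
$$\int\tilde F\wedge\db(Y(\psi)m)=\ell\int_{\Omega_{s_2}}F\wedge\db((1-\theta)m)=0.$$
By mollification this extends to all $m\in W_c$ supported in $\Omega_{s_3}$. Taking $m=\xi/Y(\psi)$ with $\xi\in C_c^\infty(\Omega_{s_3})$, we see that $\tilde F$ is holomorphic.
\end{proof}

\section{Degeneration of the concavity of minimal $L^2$ integrals}\label{s:conc}

\subsection{Concavity with a remainder}
\

Put $J(s):=G(-s)=\cG(\rho(s))$, and let $F_s$ be the minimal extension on $\Omega_s$. Let $\cN(s)$ be the space of holomorphic $(1,0)$ forms $H$ on $\Omega_s$ with $\|H\|<+\infty$ and $H_z\in\cF_z$ for all $z$. Among the extensions of finite norm, $F_s$ is characterized by $F_s\perp\cN(s)$. Hence for $s<s'$
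\begin{equation}\label{e:pyth}
J(s')-J(s)=\|F_{s'}-F_s\|^2=\|F_{s'}-F_s\|_{\Omega_s}^2+\|F_{s'}\|^2_{\{s\le\psi<s'\}}.
\end{equation}
The \emph{defect} of a triple $\sigma$ is
$$d(\sigma):=\frac\ell\delta\big(J(s_2)-J(s_1)\big)-\big(J(s_3)-J(s_2)\big).$$

\begin{Lemma}\label{l:defect}
$\displaystyle\frac\ell\delta\|F_{s_2}-F_{s_1}\|^2_{\Omega_{s_1}}+\frac13\inf_mR_\sigma(F_{s_2},m)\le d(\sigma)$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{p:ext} to $F_{s_2}$. The form $\tilde F$ is an extension on $\Omega_{s_3}$, and $\tilde F-F_{s_2}$ restricts to an element of $\cN(s_2)$. Thus
$$J(s_3)-J(s_2)\le\|\tilde F-F_{s_2}\|^2\le\frac\ell\delta\|F_{s_2}\|_A^2-\frac13\inf_mR_\sigma(F_{s_2},m).$$
Now use \eqref{e:pyth} for $s_1<s_2$.
\end{proof}

\begin{Lemma}\label{l:runge}
$(i)$ Let $\sigma$ be a triple, let $\chi$ be bounded, convex and increasing on $(-\infty,0]$, and put $W:=e^{-\chi(\psi)/2}$. For each $H\in\cN(s_2)$ there is $\tilde H\in\cN(s_3)$ with $\|W(\tilde H-H)\|^2\le\frac\ell\delta\|WH\|_A^2$.

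$(ii)$ Let $s<0$, and let $\Xi$ be a measurable $(1,0)$ form with $\|\Xi\|<+\infty$. Suppose that $\langle H,\Xi\rangle_{\Omega_y}=0$ for all $H\in\cN(0)$ and all $y<s$ close to $s$. Then $\Xi\perp\cN(s)$.
\end{Lemma}

\begin{proof}
Part $(i)$ is Proposition \ref{p:ext} for the subharmonic function $\Phi+\chi(\psi)$, which differs from $\Phi$ by a bounded function.

For $(ii)$, let $H\in\cN(s)$, and choose a triple with $y<s_1<s_2<s$ and $s_3=0$. Part $(i)$ with $\chi(x)=j(x-y)^+$ gives $\tilde H_j\in\cN(0)$ with $\|\tilde H_j-H\|_{\Omega_y}\to0$. So $\langle H,\Xi\rangle_{\Omega_y}=0$, and we let $y\to s$.
\end{proof}

\subsection{Necessary conditions at a flat point}
\

Fix $b<0$ and write $F:=F_b$. A \emph{degenerate sequence at $b$ with slope $N$} is a sequence of triples $\sigma_n=(s_1^n,s_2^n,s_3^n)\to(b,b,b)$ such that
$$\ell_n=8\delta_n,\qquad d(\sigma_n)=o(\delta_n^2),\qquad\big(J(s_2^n)-J(s_1^n)\big)/\delta_n\to N.$$
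If $\cG''_-(\rho(b))=0$, such a sequence exists with $s_3^n=b$ and $N=\cG'_-(\rho(b))$.

A degenerate sequence also exists if $\rho(b)$ is merely flat. Indeed, $\cG$ is twice differentiable almost everywhere, and the singular part of $\cG''$ is nonpositive. So there are points $r_n\to\rho(b)$ of twice differentiability with $\cG''(r_n)\to0$. The triple with $\rho$-values $r_n-\delta$, $r_n$, $r_n+8\delta$ has defect $-36\cG''(r_n)\delta^2+o(\delta^2)$. It remains to choose $\delta=\delta_n$ small and to pass to a subsequence along which the slopes converge.

\begin{Proposition}\label{p:flat}
Suppose that there is a degenerate sequence at $b$ with slope $N$. Then statements $(1)$--$(3)$ of Theorem \ref{t:main} hold for $t_0=-b$. Moreover, for a suitable choice of the $g_D$ there are constants $C_D>0$ with
\begin{equation}\label{e:two}
\sum_DC_D\,\Pi_D(F/g_D)=N,\qquad\sum_DC_D^2\,\nu(D)\le N,
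\end{equation}
where $D$ runs over the essential components of $\Omega_b$.
\end{Proposition}

\begin{proof}
Write $F_n:=F_{s_2^n}$, and mark the objects attached to $\sigma_n$ by the index $n$. By \eqref{e:pyth} and the continuity of $\cG$, we have $\|F_n-F\|\to0$. Near $b$ the function $\kappa$ lies between positive constants, so $\delta_n$ is comparable to $s_2^n-s_1^n$. Also $\eta_n\ge\ell_n^2/(2\kappa(s_3^n))$ on $(-\infty,s_2^n]$. Hence Lemma \ref{l:defect} provides $m_n\in C_c^\infty(\Omega)$ with
\begin{equation}\label{e:small}
\|F_n-F_{s_1^n}\|_{\Omega_{s_1^n}}=o(\delta_n),\quad\|F_n-\gamma_n\partial\psi\|_{A_n}=o(\delta_n),\quad\int_{\Omega_{s_2^n}}\mathcal E(m_n)\to0.
\end{equation}
By \eqref{e:pyth}, $\delta_n^{-1}\|F_n\|^2_{A_n}\to N$. Therefore
\begin{equation}\label{e:N}
\int U_n^2\,\theta_n'\,|\partial\psi|^2=\delta_n^{-1}\|\gamma_n\partial\psi\|_{A_n}^2\to N.
\end{equation}
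The rest of the proof has four steps.

\smallskip
\emph{\textbf{Step 1.} The functions $\gamma_n$ have a holomorphic limit.}

Fix $s<b$ and put $I_n:=\int_{\{s<\psi<s_2^n\}}U_n^2|\partial\psi|^2$, which is finite. The part of this integral over $A_n$ is $O(\delta_n)$. Apply \eqref{e:sub} with $\xi=U_n^2$ and $X=\tau_{s,s_1^n}-\theta_n$. By \eqref{e:kato}, \eqref{e:small}, \eqref{e:N} and the Cauchy-Schwarz inequality,
$$\frac{I_n}{s_1^n-s}\le N+o(1)+o(1)\,I_n^{1/2}.$$
Thus
\begin{equation}\label{e:tent}
\limsup_{n\to\infty}\int_{\{s<\psi<s_2^n\}}U_n^2|\partial\psi|^2\le N(b-s).
\end{equation}
The function $\psi$ is nonconstant on each essential component $D$. By Lemma \ref{l:compact} and a diagonal argument, we may assume that $U_n\to C_D$ and $\gamma_n\to\gamma$ on each such $D$, where $\gamma$ is holomorphic and $|\gamma|=C_De^{\Phi/2}$. Fatou's lemma gives
\begin{equation}\label{e:fatou}
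\sum_DC_D^2\int_{D\cap\{\psi>s\}}|\partial\psi|^2\le N(b-s)\qquad(s<b).
\end{equation}

\emph{\textbf{Step 2.} $C_D>0$ for every essential component $D$.}

Suppose that $C_D=0$, and fix a coordinate disc $V\Subset D$. Choose $\epsilon_n\to0$ so slowly that
$$\epsilon_n^{-2}\int_{\Omega_{s_2^n}}|\partial U_n|^2\to0\quad\text{and}\quad U_n/\epsilon_n\to0\text{ in }L^2(V).$$
Put $\zeta_n:=(1-U_n/\epsilon_n)^+$ and $\Psi_n:=\zeta_n(1-\theta_n)F_n$. These forms are bounded in $L^2_{loc}(\Omega)$. By Lemma \ref{l:stokes},
$$\db\Psi_n=(1-\theta_n)\,\db\zeta_n\wedge F_n-\zeta_n\theta_n'\,\db\psi\wedge F_n\quad\text{on }\Omega.$$
The first term tends to $0$ in $L^1_{loc}$. For the second, note that
$$\zeta_n|F_n|\le|F_n-\gamma_n\partial\psi|+\epsilon_ne^{\Phi/2}|\partial\psi|.$$
By \eqref{e:flux} and \eqref{e:small}, its $L^1$ norm on a compact set is at most
$$C\delta_n^{-1}\big(\delta_n^{1/2}o(\delta_n)+\epsilon_n\delta_n\big)\to0.$$
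So a weak limit point of $\Psi_n$ is holomorphic on $\Omega$. It equals $F$ on $V$. It vanishes a.e.\ on $\{\psi>b\}$, and this set has positive measure because $b<\sup\psi$. As $\Omega$ is connected, $F\equiv0$ on $D$, which is a contradiction.

We set $g_D:=\gamma/C_D$, so that $\Phi=2\log|g_D|$ on $D$.

\smallskip
\emph{\textbf{Step 3.} Each essential component has finite flux.}

By \eqref{e:fatou}, $\int_D|\partial p_M|^2\le NM/C_D^2$. Let $q:=(p_M-\epsilon)^+$ with $\epsilon>0$, and let $\lambda_n:=\min(U_n/C_D,1)$. Lemma \ref{l:stokes} shows that $(\lambda_nq)|_D\in W_0(D)$. We have $\lambda_n\to1$ a.e.\ on $D$, and $d\lambda_n\to0$ in $L^2(\{q>0\})$. So $\lambda_nq\to q$ in $L^2_{loc}(D)$ and in the Dirichlet norm, and $q\in W_0(D)$. Letting $\epsilon\to0$ gives $p_M\in W_0(D)$.

\smallskip
\emph{\textbf{Step 4.} The periods.}

Fix $s<s'<b$ and put $S:=\{s<\psi<s'\}$. By \eqref{e:tent}, along a subsequence the forms
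$$\Xi_n:=\frac{\mathbf 1_S\,\gamma_n\partial\psi}{(s'-s)\kappa(\psi)}$$
converge weakly for $\langle\cdot,\cdot\rangle$ to a form $\Xi$. On each essential component, $\Xi$ is given by the same formula with $C_Dg_D$ in place of $\gamma_n$.

Let $H_n$ be either $F_n$ or a fixed $H\in\cN(0)$. Apply Lemma \ref{l:stokes} on $\Omega_{s_2^n}$ with $\xi=m_n$ and $X=\tau_{s,s'}-\theta_n$. The term containing $\db m_n$ is supported in $\{s<\psi<s_2^n\}$, so it tends to zero by \eqref{e:small}. Since $m_n=\bar\gamma_ne^{-\Phi}$, we get
$$\langle H_n,\Xi_n\rangle=\delta_n^{-1}\langle H_n,\gamma_n\partial\psi\rangle_{A_n}+o(1)=\delta_n^{-1}\langle H_n,F_n\rangle_{A_n}+o(1).$$
For $H_n=F_n$ this gives $\langle F,\Xi\rangle=N$, which is the equality in \eqref{e:two}. For $H_n=H$, orthogonality at the levels $s_1^n$ and $s_2^n$ together with \eqref{e:small} gives
$$\langle H,F_n\rangle_{A_n}=-\langle H,F_n-F_{s_1^n}\rangle_{\Omega_{s_1^n}}=o(\delta_n).$$
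Thus $\Xi\perp\cN(0)$, and then $\Xi\perp\cN(b)$ by Lemma \ref{l:runge}$(ii)$. Testing against forms supported in one component $D$, we conclude:
\begin{equation}\label{e:per0}
\Pi_D(\beta)=0\quad\text{if }\beta\in\mathcal M(D)\text{ and }(g_D\beta)_z\in\cF_z\text{ for all }z\in D.
\end{equation}

Since $(g_D)_z=\mathcal I(\Phi)_z\subset\cF_z$, this applies to all holomorphic $\beta\in\mathcal M(D)$. So $(3)$ holds, and $(1)$ follows from Lemma \ref{l:period}$(iii)$. Dividing \eqref{e:fatou} by $b-s$, letting $s\to b$ and using \eqref{e:energy}, we get the inequality in \eqref{e:two}.

Finally, suppose that $|w|^{-2}\kappa(\psi)$ is integrable near $z\in D$ but $\cF_z\ne(g_D)_z$. Then $g_D/w\in\cF_z$. The form $\beta=\partial G_D(\cdot,z)$ is square integrable outside a neighborhood of $z$, so \eqref{e:per0} applies to it. But $\Pi_D(\beta)=\pi$ by Lemma \ref{l:period}$(ii)$. This contradiction completes the proof of $(2)$.
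\end{proof}

\section{Proofs of Theorem \ref{t:main} and Remark \ref{r:interval}}\label{s:main}

Let $b=-t_0$. The last assertion of Theorem \ref{t:main} is contained in Proposition \ref{p:flat}. Both directions of the equivalence rest on an identity, which we derive first.

Assume $(1)$ and $(2)$, and let $c_D$ be constants with $\sum_D|c_D|^2\nu(D)<+\infty$. Note that $\nu=2\pi\mu_D$ on $D$. Let $\gamma:=c_Dg_D$ on the essential components of $\Omega_b$ and $\gamma:=0$ elsewhere. Then $\|\gamma\,\partial\psi\|<+\infty$ by \eqref{e:energy}. Put $B_s:=\{s\le\psi<b\}$ and
\begin{gather*}
\Theta:=F-\gamma\,\partial\psi,\qquad v(s):=\sum_D|c_D|^2\nu(D\cap B_s),\\
N_*:=\sum_D\Big(2\re\big(\bar c_D\Pi_D(F/g_D)\big)-|c_D|^2\nu(D)\Big).
\end{gather*}
Lemma \ref{l:period}$(i)$ and \eqref{e:energy} give
\begin{align*}
\langle F,\gamma\,\partial\psi\rangle_{B_s}&=(\rho(b)-\rho(s))\sum_D\bar c_D\Pi_D(F/g_D),\\
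\|\gamma\,\partial\psi\|^2_{B_s}&=(\rho(b)-\rho(s))\sum_D|c_D|^2\nu(D)-\int_s^b\kappa v.
\end{align*}
Expanding $\|\Theta\|^2_{B_s}$ and using \eqref{e:pyth}, we obtain for all $s<b$
\begin{equation}\label{e:id}
J(b)-J(s)-N_*(\rho(b)-\rho(s))=\|F-F_s\|^2_{\Omega_s}+\|\Theta\|^2_{B_s}+\int_s^b\kappa v.
\end{equation}
The function $v$ is decreasing, and $\kappa$ is comparable to $1$ near $b$. So the estimate in $(4)$ is equivalent to
\begin{equation}\label{e:four}
\|\Theta\|^2_{B_{b-\epsilon}}+\int_{b-\epsilon}^b\kappa v=o(\epsilon^2).
\end{equation}

\emph{Necessity.} Suppose that $\cG''_-(r_0)=0$. Proposition \ref{p:flat} applies with $N=\cG'_-(r_0)$ and gives $(1)$--$(3)$. Take $c_D=C_D$. Then $N_*\ge N$ by \eqref{e:two}. For $s=b-\epsilon$, the left side of \eqref{e:id} is therefore at most
$$J(b)-J(s)-N(\rho(b)-\rho(s))=o(\epsilon^2).$$
The three terms on the right side are nonnegative, so \eqref{e:four} holds.

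\smallskip
\emph{Sufficiency.} Assume $(1)$--$(4)$. By \eqref{e:energy}, $\epsilon\nu(D)\le\int_{D_\epsilon}|\partial\psi|^2+\epsilon\nu(D_\epsilon)$. Together with $(4)$ and $\|F\|<+\infty$, this gives $\sum_D|c_D|^2\nu(D)<+\infty$. In view of \eqref{e:id} and \eqref{e:four}, it remains to prove
\begin{equation}\label{e:goal}
\|F-F_{b-\epsilon}\|_{\Omega_{b-\epsilon}}=o(\epsilon).
\end{equation}

Let $H\in\cN(0)$. The form $H/g_D$ lies in $\mathcal M(D)$, and it has no poles by $(2)$. So $\Pi_D(H/g_D)=0$ by $(3)$, and $\langle H,\gamma\,\partial\psi\rangle_{\Omega_y}=0$ for all $y\le b$. Lemma \ref{l:runge}$(ii)$ shows that $\gamma\,\partial\psi\perp\cN(s)$ for every $s\le b$. Hence $\Theta\perp\cN(b)$, and the form $H_s:=(F-F_s)|_{\Omega_s}\in\cN(s)$ satisfies
\begin{equation}\label{e:Hs}
\|H_s\|^2=\langle H_s,F\rangle=\langle H_s,\Theta\rangle.
\end{equation}

Let $s=b-\epsilon$ with $\epsilon$ small, and take the triple $(s_1,s,b)$ with $\ell=8\delta$. Then $b-s_1=O(\epsilon)$. We use a weight of Donnelly-Fefferman type \cite{DF}:
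$$W^2=\big(1+\min(b-\psi,1)/\epsilon\big)^3\quad\text{on }\Omega_b.$$
It has the form required in Lemma \ref{l:runge}$(i)$, with $\chi$ continued affinely on $[b,0]$. On $A$ it is bounded independently of $\epsilon$. So there is $\tilde H\in\cN(b)$ with $\|W(\tilde H-H_s)\|\le C\|H_s\|$. By \eqref{e:Hs},
$$\|H_s\|^2=\langle H_s-\tilde H,\Theta\rangle\le C\|H_s\|\,\|\Theta/W\|.$$
The function $\omega(x):=x^{-2}\|\Theta\|^2_{B_{b-x}}$ is bounded on $(0,+\infty)$ and tends to $0$ as $x\to0$. Splitting $\Omega_b$ dyadically according to the size of $(b-\psi)/\epsilon$, we get
$$\|\Theta/W\|^2\le\epsilon^3\|\Theta\|^2+8\epsilon^2\sum_{j\ge0}2^{-j}\omega(2^j\epsilon)=o(\epsilon^2).$$
This proves \eqref{e:goal}, and with it Theorem \ref{t:main}.

\smallskip
We turn to the criterion in Remark \ref{r:interval}. If $\cG$ is linear on $(h(T),r_0]$, the proof of necessity shows that the right side of \eqref{e:id} is zero for $-T<s<b$. So the sum in $(4)$ vanishes for $\epsilon<T-t_0$.

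Conversely, assume $(1)$--$(3)$, and suppose that $\Theta=0$ on $B_s$ and $v(s)=0$ for $-T<s<b$. For such $s$ and $H\in\cN(0)$ we have $\langle H,\Theta\rangle_{\Omega_s}=\langle H,\Theta\rangle_{\Omega_b}=0$. So $\Theta\perp\cN(s)$ by Lemma \ref{l:runge}$(ii)$, and $H_s=0$ by \eqref{e:Hs}. Now \eqref{e:id} shows that $\cG$ is linear on $(h(T),r_0]$. Theorem \ref{t:GY} is deduced at the end of the next section.

\section{Proofs of Theorem \ref{t:harm} and its corollaries}

\begin{proof}[Proof of Theorem \ref{t:harm}]
Linearity on $(h(T),h(t_0)]$ implies flatness. Conversely, let $h(t_0)$ be flat, put $b=-t_0$, and keep the notation of the proof of Proposition \ref{p:flat}. Consider the forms
$$\Theta_n:=(1-\theta_n)(F_n-\gamma_n\partial\psi).$$
They are bounded in $L^2_{loc}(\Sigma)$ by \eqref{e:tent}. Since $\partial\psi$ is holomorphic on $\Sigma$, we have there
$$\db\Theta_n=-\theta_n'\,\db\psi\wedge(F_n-\gamma_n\partial\psi)-(1-\theta_n)\,\db\gamma_n\wedge\partial\psi.$$
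This tends to $0$ in $L^1_{loc}(\Sigma)$ by \eqref{e:small}. A weak limit point of $\Theta_n$ is thus holomorphic on $\Sigma$. It vanishes on the open set $\Sigma\cap\{\psi>b\}$, which meets every component of $\Sigma$, so it vanishes identically.

Therefore $F=C_Dg_D\,\partial\psi$ on $D\cap\{\psi>-T\}$ for each essential component $D$. The measure $\mu_D$ vanishes on this set. By the criterion in Remark \ref{r:interval}, $\cG$ is linear on $(h(T),h(t_0)]$.

For the last assertion, take $T=+\infty$ and let $\Sigma$ be the complement of the discrete set. Let $r_*$ be the supremum of the flat points, or $0$ if there are none.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:green}]
Statements $(a)$, $(b)$ and $(c)$ are equivalent by Theorem \ref{t:harm}. If they hold, the preceding proof gives $F=c_Dg_D\,\partial\psi$ on $D$ with $c_D\neq0$. Since $\|F\|<+\infty$, the function $|w|^{-2}k(-\psi)$ is integrable near each $z_j\in D$. So $\cF_{z_j}=(g_D)_{z_j}$ by statement $(2)$ of Theorem \ref{t:main}. Hence $f/g_D-c_D\partial\psi$ is holomorphic at $z_j$, which proves $(d)$.

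Assume $(d)$, and let $q:=2\sum_{z_j\in D}p_jG_D(\cdot,z_j)$. The extremal property of Green functions (see \cite[Lemma 2.4]{GY3}) gives $\psi+t_0\le q<0$ on $D$. So the function equal to $q-t_0$ on $D$ and to $\psi$ elsewhere is negative and subharmonic, with the same poles as $\psi$. By the same extremal property it is at most $\psi$. Thus $\psi+t_0=q$, which is $(1)$.

Statement $(2)$ holds because $\psi$ is finite off $Z_0$, and $(3)$ holds by Lemma \ref{l:period}$(ii)$. By $(d)$ and \eqref{e:energy}, the form equal to $c_Dg_D\partial\psi$ on the essential components and to $0$ on the others is an extension of finite norm. By $(2)$ and $(3)$ it is orthogonal to $\cN(-t_0)$, so it equals $F$. The sum in $(4)$ is then zero, and $(b)$ follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:suita}]
Take $\psi=2G_\Omega(\cdot,z_0)$, $\varphi=0$, $c=1$, $f=dw$ and $\cF_{z_0}=(w)$. Then $\cG$ is a positive multiple of $1/B$. For the domain $D=\{\psi<\log r_0\}$, statement $(d)$ of Corollary \ref{c:green} says that $e^{G_D(\cdot,z_0)}$ is the modulus of a holomorphic function on $D$. By \cite{S}, this happens exactly when $D$ is conformally a disc less a relatively closed polar set.
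\end{proof}

Finally we deduce Theorem \ref{t:GY}, assuming only that $Z_0\subset\{\psi=-\infty\}$ is finite. Its conditions imply $(d)$ for every $t_0>0$, and hence linearity.

Conversely, let $\cG$ be linear. By the criterion in Remark \ref{r:interval}, $\partial\psi=F/(c_Dg_D)$ a.e.\ on each essential component $D$, for every $t_0>0$. So $\mu_D$ is a sum of point masses. At each of them $g_D$ vanishes and $\cF_z=(g_D)_z$, so they lie in $Z_0$. As $t_0\to0$, the components containing a fixed point $z\in Z_0$ with $f_z\notin\cF_z$ exhaust $\Omega$. Hence $(1)$ gives $\psi=2\sum_jp_jG_\Omega(\cdot,z_j)$, and $p_j>0$ since $\psi(z_j)=-\infty$. The functions $g_D$ in $(d)$ are unique up to unimodular constants, so they can be chosen to fit together to a function $g\in\cO(\Omega)$. This $g$ satisfies the remaining conditions.

\section{Appendix: Examples for Theorems \ref{t:main} and \ref{t:harm}}\label{s:app}

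In all the examples $c\equiv1$, $\Delta$ is the unit disc, $x:=\log|z|^2$, and $\cF_z=\mathcal I(\varphi+\psi)_z$ for $z\in Z_0$.

\begin{Example}
Let $\Omega=\Delta$, $Z_0=\{0\}$ and $f=dz$.

If $\psi=x$ and $\varphi=-2\log(1-|z|^2)$, then $\cG'(r)=2\pi(1-r)^2$. So $\cG''_-(1)=0$ although $\varphi$ is strictly subharmonic. Thus Theorem \ref{t:main} fails for $t_0=0$.

Next let $\psi=\chi(x)$ and $\varphi=x-\psi$, where $\chi$ is smooth and convex, $\chi(0)=0$, and $\chi'=1$ near $-\infty$ (compare \cite[Example 1.10]{BGY}). Then $\cG'(e^{\chi(y)})=2\pi/\chi'(y)$. An isolated zero of $\chi''$ gives an isolated flat point. So the harmonicity in Theorem \ref{t:harm} cannot be dropped.
\end{Example}

\begin{Example}\label{e:period}
Let $\Omega=\Delta\setminus\{0\}$ and $Z_0=\{z_j\}_{j\ge1}$ with $z_j=e^{-j}$. Put
$$\psi=2\sum_{j\ge1}j^{-3/2}\log\Big|\frac{z-z_j}{1-z_jz}\Big|,\quad g=\prod_{j\ge1}\Big(1-\frac{z_j}z\Big),\quad\varphi=2\log|g|-\psi,\quad f=g\,\partial\psi.$$
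If $z_j\le|z|$, the $j$th quotient has modulus at most $2|z|$. Hence $\psi\le-\sqrt{-\log|z|}$ near $0$, and $\beta=dz/z$ satisfies $\int|\beta|^2e^\psi<+\infty$.

For small $t_0>0$, the set $D=\{\psi<-t_0\}$ is a smooth Jordan domain punctured at $0$, and statements $(1)$ and $(2)$ hold. But Stokes' formula gives $i\int_D\beta\wedge\db e^\psi=2\pi e^{-t_0}$, so $(3)$ fails. Thus $\cG$ is strongly concave near $e^{-t_0}$, although all the necessary conditions for linearity in \cite[Proposition 4.8]{GY3} are satisfied.
\end{Example}

\begin{Example}
We construct data on $\Delta$ that satisfy the hypotheses of Theorem \ref{t:GY} and for which $\cG''_-=0$ on $(e^{-1},1)$, while $f/g$ has a double pole. The limit in statement $(d)$ of Corollary \ref{c:green} is then infinite.

Let $Z_0=\{0\}$, $g=z^2$ and $f=(z-a)dz$, where $a>0$ is small. Put
$$u:=x+2a\re(z^{-1}-z),\qquad\text{so that}\qquad g\,\partial u=(z-a-az^2)\,dz.$$
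Choose a smooth convex $\chi$ with $\chi(y)=3y$ for $y\ge-1$, $\chi''>0$ on $(-6,-1)$, and $\chi'=2$ on $(-\infty,-6]$. Put $X(y):=\int_0^ye^\chi$. Let $\lambda_1$ and $\lambda_2$ be smooth functions of $x$ that rise from $0$ to $1$ on $[-5,-4]$ and on $[-3,-2]$ respectively. Put $\psi_1:=\chi(x+\lambda_1(u-x))$. Below, $O(a)$ refers to each $C^j$ norm on compact sets.

The form $e^{\psi_1}\partial u$ is smooth near $\overline\Delta$ and equals $\partial X(x)+O(a)$. The Cauchy transform gives a smooth function $V_1=X(x)+O(a)$ with $\partial V_1=e^{\psi_1}\partial u$. On the annulus $\{x>-4\}$, the function $q:=\overline{V_1-X(u)}$ is holomorphic and $O(a)$. The period of $\partial u$ is $2\pi i$. So after adding a constant of size $O(a)$ to $V_1$, we have $q\,\partial u=dq_1$ with $q_1=O(a)$ holomorphic on the annulus. Put $P:=2\lambda_2\re q_1$, and define $V$ and $\psi$ by
$$V:=V_1-P_{\bar z}/\overline{u_z},\qquad e^\psi:=e^{\psi_1}-P_{z\bar z}/|u_z|^2.$$
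Then $\partial V=e^\psi\partial u$ on $\Delta$, and $V=X(u)$ for $x\ge-2$.

We have $\psi=\chi(x)$ for $x\le-5$ and $\psi=\chi(u)$ for $x\ge-2$. In between, $\psi$ is $C^2$ close to the strictly subharmonic function $\chi(x)$. So for small $a$, $\psi$ is subharmonic and vanishes on $\partial\Delta$. The function $\varphi:=2\log|g|-\psi$ is smooth.

Let $0<t_0<1$ and $D=\{\psi<-t_0\}$. Near $\partial D$ we have $\psi=3u$, so $(1)$--$(3)$ hold with a compactly supported measure. Since $V$ is constant on $\partial D$,
$$\int_De^\psi\beta\wedge\overline{\partial u}=\int_D\beta\wedge\db\bar V=0$$
for all square integrable holomorphic $\beta$. Hence $F=g\,\partial u$, and $(4)$ holds with $c_D=1/3$. Theorem \ref{t:main} gives $\cG''_-(e^{-t_0})=0$.
\end{Example}

\end{document}
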